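\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\oX}{\overline{X}}
\newcommand{\oL}{\overline{L^{\infty}}}

\begin{document}
\title[$K$-monotone quasi-Banach lattices]{A short proof of the description of $K$-monotone quasi-Banach lattices by the real method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin and Nilsson proved that every $K$-monotone quasi-Banach lattice with respect to a $p$-convex quasi-Banach lattice couple is $K(p,q)$-monotone for some $q\le p$, and hence is a space of the real $K$-method. We give a direct proof, based on one weighted series of absolute values. It needs no $K$-divisibility, no convexification and no result on Banach couples, and it shows that the convexity assumption can be dropped. By a separate elementary argument we recover their refinement on convex parameters, and extend the description to uniformly $K$-monotone spaces for arbitrary quasi-Banach couples.
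\end{abstract}

\maketitle

\section{Introduction}

Since the work of Calder\'on \cite{Cal} and Mityagin \cite{Mit} on $(L^1,L^\infty)$, the interpolation spaces of many couples have been identified as the spaces that are monotone with respect to the Peetre $K$-functional. For Banach couples, Brudnyi and Kruglyak \cite[Theorem~4.1.11]{BK} showed that such spaces are given by the real $K$-method. Their proof depends on the $K$-divisibility theorem (see also Cwikel \cite{Cw}). Nilsson \cite{Nil} extended the description to quasi-Banach intermediate spaces of Banach couples.

\vskip0.2cm

Results on $(l^p,l^q)$ and $(L^p,L^q)$ with exponents below one \cite{ACN,CSZ} call for a similar theory when the couple itself is quasi-Banach. Astashkin and Nilsson \cite{AN} developed it for $p$-convex lattice couples. Their main result \cite[Theorem~7.5]{AN} states that every $K$-monotone lattice for such a couple has a formally stronger property, $K(p,q)$-monotonicity for some $q\in(0,p]$, and is therefore a $K$-space. They convexify the couple to make it Banach, apply the theorems of Brudnyi--Kruglyak and Nilsson, and return by a comparison of $K$-functionals from \cite{AN2}. For the uniformity of $K$-monotonicity they refer to an argument of Cwikel and Nilsson \cite[Theorem~6.1]{CN}. We know of no other proof.

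\vskip0.2cm

The purpose of this note is to prove their theorem from the definitions. The established route divides an element into parts whose $K$-functionals lie below given functions. In a lattice one can go the other way and merge the given elements into one. Indeed, if $\sum_i\lambda_i^p=1$ and $z=\sum_i\lambda_i^{-1}|x_i|$, then $|x_i|\le\lambda_iz$, and so
\[
\Big(\sum_iK(t,x_i)^p\Big)^{1/p}\le K(t,z),\qquad t>0.
\]
It remains to choose $\lambda_i$ so that the series for $z$ converges, and then to apply ordinary $K$-monotonicity to $z$. Convexity of the couple plays no role.

\vskip0.2cm

The note is arranged as follows. Section~\ref{prel} fixes the notation. Section~\ref{aux} contains three short lemmas, and in Section~\ref{main} we combine them into Theorem~\ref{thm-main}, which is \cite[Theorem~7.5]{AN} for all quasi-Banach lattice couples. The proof of the main theorem ends there.

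\vskip0.2cm

Section~\ref{suppl} contains two supplements, which are not used in that proof. The first (Theorem~\ref{thm-convex}) recovers the further assertion of \cite{AN} that an $L$-convex lattice has an $L$-convex parameter. The second (Theorem~\ref{thm-general}) removes the lattice structure and answers \cite[Problem~7.8]{AN}. In Section~\ref{appl} we apply the main theorem to Calder\'on--Mityagin couples. Statements of \cite{AN} are numbered as in the arXiv version.

\section{Preliminaries}\label{prel}

All spaces are real, and spaces with equivalent quasi-norms are identified. We write $A\preceq B$ if $A\le CB$, where $C$ depends only on the spaces and exponents under consideration.

\subsection{Quasi-Banach spaces and lattices.}

Let $0<r\le1$. A quasi-Banach space $X$ is \textit{$r$-normable} if
\begin{equation}\label{ar}
\Big\|\sum_ix_i\Big\|_X\preceq\Big(\sum_i\|x_i\|_X^r\Big)^{1/r}
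\end{equation}
for all finite sums. By completeness, any series for which the right-hand side is finite then converges unconditionally and satisfies \eqref{ar}. The Aoki--Rolewicz theorem \cite[Lemma~3.10.1]{BL} says that each quasi-Banach space is $r$-normable for all small $r$. We let $l^q(X)$ be the set of sequences $\xi=(x_i)$ in $X$ with $\|\xi\|_q:=(\sum_i\|x_i\|_X^q)^{1/q}<\infty$.

\vskip0.2cm

In a quasi-Banach lattice, $|y|\le|x|$ implies $\|y\|\le\|x\|$. Hence the positive cone is closed, and a convergent series of positive elements dominates each of its partial sums. For $0<q\le p\le1$, the lattice is \textit{$(p,q)$-convex} if
\[
\Big\|\Big(\sum_{i=1}^n|x_i|^p\Big)^{1/p}\Big\|\preceq\Big(\sum_{i=1}^n\|x_i\|^q\Big)^{1/q},
\]
and \textit{$p$-convex} if this holds with $q=p$. The left-hand side is defined by the homogeneous functional calculus, which transfers inequalities between continuous positively homogeneous functions from scalars to lattice elements \cite[Section~1.d]{LT}, \cite{Kal}. A lattice is \textit{$L$-convex} exactly when it is $p$-convex for some, equivalently for all sufficiently small, $p>0$ \cite[Theorem~2.2]{Kal}. For abstract lattices these convexity notions are needed only in Theorem~\ref{thm-convex}.

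\subsection{Interpolation of quasi-Banach spaces.}

For a quasi-Banach couple $\oX=(X_0,X_1)$, put $\Delta(\oX)=X_0\cap X_1$, $\Sigma(\oX)=X_0+X_1$ and
\[
K(t,x)=K(t,x;\oX):=\inf\{\|a\|_{X_0}+t\|b\|_{X_1}:\ x=a+b\}.
\]
This is a concave function of $t>0$, the quasi-norm of $\Sigma(\oX)$ is $K(1,\cdot)$, and
\begin{equation}\label{minmax}
\min(1,t)K(1,x)\le K(t,x)\le\max(1,t)K(1,x).
\end{equation}
The couple is called $p$-normable if both of its spaces are. In this case, applying \eqref{ar} to almost optimal decompositions, we get
\begin{equation}\label{ksum}
K\Big(t,\sum_iv_i\Big)^p\preceq\sum_iK(t,v_i)^p,\qquad t>0,
\end{equation}
whenever $\sum_iK(1,v_i)^p<\infty$. The series converges unconditionally in $\Sigma(\oX)$.

\vskip0.2cm

A quasi-Banach space $X$ is \textit{intermediate} if $\Delta(\oX)\subset X\subset\Sigma(\oX)$ continuously. It is \textit{$K$-monotone} if, moreover, $x\in X$, $y\in\Sigma(\oX)$ and $K(\cdot,y)\le K(\cdot,x)$ imply $y\in X$. It is \textit{uniformly $K$-monotone} if they also imply $\|y\|_X\preceq\|x\|_X$. The uniformly $K$-monotone spaces form the class $Int^{KM}(\oX)$.

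\vskip0.2cm

Let $\oL=(L^\infty,L^\infty(1/t))$ on $(0,\infty)$. The intersection and the sum of this couple consist of the functions bounded by multiples of $\min(1,t)$ and $\max(1,t)$, respectively, and $K(\cdot,f;\oL)$ is the least concave majorant of $|f|$ \cite[Proposition~3.1.17]{BK}. If $E$ is a quasi-Banach function lattice intermediate for $\oL$, the \textit{$K$-space} $\oX_{E:K}$ consists of all $x\in\Sigma(\oX)$ with $K(\cdot,x)\in E$, and has the quasi-norm $\|K(\cdot,x)\|_E$. It is an intermediate quasi-Banach space \cite[Section~3.3]{BK}. Denoting the class of $K$-spaces by $Int^K(\oX)$, we evidently have
\begin{equation}\label{trivial}
Int^K(\oX)\subset Int^{KM}(\oX).
\end{equation}

For an intermediate space $X$, $0<q\le p\le1$ and $\xi=(x_i)\in l^q(X)$, we write
\[
\Phi_{p,\xi}(t):=\Big(\sum_iK(t,x_i)^p\Big)^{1/p}.
\]

\begin{definition}[{\cite[Definition~6.1]{AN}}]
The space $X$ is \textit{$K(p,q)$-monotone} if $x\in\Sigma(\oX)$, $\xi\in l^q(X)$ and $K(\cdot,x)\le\Phi_{p,\xi}$ imply $x\in X$ and $\|x\|_X\preceq\|\xi\|_q$. These spaces form the class $Int^{KM}_{(p,q)}(\oX)$.
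\end{definition}

\subsection{Quasi-Banach lattice couples.}

In a \textit{quasi-Banach lattice couple}, $X_0$ and $X_1$ are quasi-Banach lattices continuously embedded as order ideals in one Hausdorff topological vector lattice. If $|y|\le|a+b|$, the Riesz decomposition property gives $y=a'+b'$ with $|a'|\le|a|$ and $|b'|\le|b|$. Therefore $\Sigma(\oX)$ is a quasi-Banach lattice, and
\begin{equation}\label{mono}
|y|\le|x|\quad\Longrightarrow\quad K(\cdot,y)\le K(\cdot,x).
\end{equation}
In particular, $K(\cdot,|x|)=K(\cdot,x)$. A \textit{$K$-monotone lattice} is a $K$-monotone space that is a quasi-Banach lattice in the order of $\Sigma(\oX)$.

\section{Auxiliary results}\label{aux}

The first lemma is the step that replaces $K$-divisibility. Summing weighted absolute values is an old device, familiar from the proof that positive operators on Banach lattices are bounded.

\begin{lemma}\label{merge}
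Let $\oX$ be a quasi-Banach lattice couple and let $X$ be an $r$-normable intermediate space such that $|x|\in X$ and $\|\,|x|\,\|_X\preceq\|x\|_X$ for $x\in X$. Let $0<p\le1$ and $1/q=1/p+1/r$. Then for each $\xi\in l^q(X)$ there is $z\in X$ with
\[
\Phi_{p,\xi}\le K(\cdot,z)\qquad\text{and}\qquad\|z\|_X\preceq\|\xi\|_q.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\xi\|_q=1$ and discard the zero terms of $\xi=(x_i)$. Put $\lambda_i=\|x_i\|_X^{q/p}$. Since $r(1-q/p)=q$, we have
\[
\sum_i\lambda_i^p=1\qquad\text{and}\qquad\sum_i\|\lambda_i^{-1}x_i\|_X^r=\sum_i\|x_i\|_X^q=1.
\]
By \eqref{ar}, the series $z=\sum_i\lambda_i^{-1}|x_i|$ converges in $X$ and $\|z\|_X\preceq1$. It also converges in $\Sigma(\oX)$, so $|x_i|\le\lambda_iz$. Now \eqref{mono} gives $K(t,x_i)^p\le\lambda_i^pK(t,z)^p$, and we sum over $i$.
\end{proof}

The next fact is \cite[Theorem~6.1]{CN} in the Banach case, and its quasi-Banach form is noted in \cite{AN}. It follows quickly from Lemma~\ref{merge}.

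\begin{lemma}\label{uniform}
Every $K$-monotone lattice $X$ with respect to a quasi-Banach lattice couple $\oX$ is uniformly $K$-monotone.
\end{lemma}

\begin{proof}
Otherwise there are $x_n,y_n\in X$ with $K(\cdot,y_n)\le K(\cdot,x_n)$, $\|x_n\|_X=2^{-n}$ and $\|y_n\|_X>n$. Choose $p$ so that $\oX$ is $p$-normable. Lemma~\ref{merge}, applied to $(x_n)$, gives $z\in X$ with $\sum_nK(t,y_n)^p\le K(t,z)^p$ for all $t$. By \eqref{ksum}, the series $y=\sum_n|y_n|$ converges in $\Sigma(\oX)$ and $K(\cdot,y)\preceq K(\cdot,z)$. Hence $y\in X$. But $|y_n|\le y$, so $\|y\|_X>n$ for every $n$, which is impossible.
\end{proof}

The parameter in the last lemma is the one used in \cite[Lemma~7.1 and Theorem~7.4(a)]{AN}, and it goes back to \cite{BK,Nil}. We include the verification.

\begin{lemma}\label{param}
Let $\oX$ be a quasi-Banach couple and $X\in Int^{KM}_{(p,q)}(\oX)$. Then $X=\oX_{E:K}$, where $E$ is a $(p,q)$-convex quasi-Banach function lattice and an exact interpolation space for $\oL$.
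\end{lemma}

\begin{proof}
If $X=\{0\}$, then $\Delta(\oX)=\{0\}$, so $K(t,a+b)=\|a\|_{X_0}+t\|b\|_{X_1}$ and $E=\Delta(\oL)$ works. Otherwise, let $E$ consist of the measurable functions $f$ for which
\[
\|f\|_E:=\inf\{\|\xi\|_q:\ \xi\in l^q(X),\ |f|\le\Phi_{p,\xi}\ \text{a.e.}\}<\infty.
\]
By \eqref{minmax} and $q\le p$, we have $\Phi_{p,\xi}(t)\preceq\max(1,t)\|\xi\|_q$. Also $\min(1,t)\in E$, by \eqref{minmax} for any nonzero $x\in X$. Thus $\Delta(\oL)\subset E\subset\Sigma(\oL)$ continuously. Joining almost optimal sequences for $f_1,f_2,\dots$ into one sequence, and using $p\le1$, we obtain
\[
\Big\|\sum_k|f_k|\Big\|_E^q\le\Big\|\Big(\sum_k|f_k|^p\Big)^{1/p}\Big\|_E^q\le\sum_k\|f_k\|_E^q
\]
for finite and infinite sums. So $E$ is a $(p,q)$-convex quasi-normed lattice. It is complete, by the same inequality applied to the tails of a series.

The function $\Phi_{p,\xi}$ is concave, because $(s_i)\mapsto(\sum_is_i^p)^{1/p}$ is increasing and concave on nonnegative sequences. Hence, if $|f|\le\Phi_{p,\xi}$ and $T$ is a contraction on both spaces of $\oL$, then
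\[
|Tf|\le K(\cdot,Tf;\oL)\le K(\cdot,f;\oL)\le\Phi_{p,\xi}\quad\text{a.e.}
\]
Thus $\|Tf\|_E\le\|f\|_E$.

Finally, a one-term sequence shows that $\|K(\cdot,x)\|_E\le\|x\|_X$ for $x\in X$. Conversely, if $K(\cdot,x)\le\Phi_{p,\xi}$ a.e., then this holds everywhere by continuity, so $x\in X$ and $\|x\|_X\preceq\|\xi\|_q$. Taking the infimum over $\xi$, we get $X=\oX_{E:K}$.
\end{proof}

\section{A description of $K$-monotone lattices by the real method}\label{main}

\begin{theorem}\label{thm-main}
Let $\oX$ be a quasi-Banach lattice couple, let $0<p\le1$, and let $X$ be a $K$-monotone quasi-Banach lattice with respect to $\oX$. Then $X$ is $K(p,q)$-monotone for some $q\in(0,p]$, and $X=\oX_{E:K}$ for a quasi-Banach function lattice $E$ that is an interpolation space for $\oL$. If $X$ is $r$-normable, one can take $1/q=1/p+1/r$. Moreover,
\begin{equation}\label{classes}
Int^{KM}(\oX)=Int^K(\oX)=\bigcup_{0<q\le p}Int^{KM}_{(p,q)}(\oX).
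\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{uniform}, it is enough to consider an arbitrary $X\in Int^{KM}(\oX)$. Choose $r$ so that $X$ is $r$-normable, and put $1/q=1/p+1/r$. Since $K(\cdot,|x|)=K(\cdot,x)$, the space $X$ satisfies the hypothesis of Lemma~\ref{merge}.

Suppose that $K(\cdot,x)\le\Phi_{p,\xi}$ with $\xi\in l^q(X)$, and take $z$ from that lemma. Then $K(\cdot,x)\le K(\cdot,z)$, whence
\[
x\in X\qquad\text{and}\qquad\|x\|_X\preceq\|z\|_X\preceq\|\xi\|_q.
\]
So $X$ is $K(p,q)$-monotone. Lemma~\ref{param} supplies $E$, and together with \eqref{trivial} it gives
\[
Int^{KM}(\oX)\subset\bigcup_{0<q\le p}Int^{KM}_{(p,q)}(\oX)\subset Int^K(\oX)\subset Int^{KM}(\oX).\qedhere
\]
\end{proof}

\begin{remark}
Since \eqref{classes} holds for each $p$, the union may also be taken over all $0<q\le p\le1$, as in \cite{AN}. The equalities persist if all three classes are restricted to lattices. Lemma~\ref{merge} also gives the parameter a simple form:
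\[
\|f\|_E\ \text{ is equivalent to }\ \inf\{\|z\|_X:\ z\in X,\ |f|\le K(\cdot,z)\ \text{a.e.}\}.
\]
\end{remark}

\section{Convex parameters and general quasi-Banach couples}\label{suppl}

To keep a prescribed exponent $q$, or to work without an order, we do divide elements. One lemma serves both purposes. Its nodes and pieces come from the classical discretization of a concave function (see \cite[Section~3.2]{BK} and \cite{Jan}). The explicit weights do the job that the Sedaev--Semenov theorem \cite{SS} does in \cite{Cw} and \cite{AN}. For a Banach couple and $p=1$, the elements $\sum_\nu c_{i\nu}u_\nu$ give the $K$-divisibility theorem, so the lemma should be viewed as a form of that result.

\begin{lemma}\label{divide}
Let $\oX$ be a $p$-normable quasi-Banach couple. Let $\varphi_i$ be nonnegative concave functions on $(0,\infty)$ with $\sum_i\varphi_i(1)^p<\infty$, and let $0\ne x\in\Sigma(\oX)$ satisfy $K(\cdot,x)^p\le\sum_i\varphi_i^p$. Then there are countably many $u_\nu\in\Sigma(\oX)$ and numbers $c_{i\nu}\ge0$ such that $x=\sum_\nu u_\nu$, $\sum_ic_{i\nu}=1$ for every $\nu$, and
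\begin{equation}\label{weights}
\sum_\nu c_{i\nu}K(t,u_\nu)^p\preceq\varphi_i(t)^p\qquad\text{for all }i\text{ and }t>0.
\end{equation}
In particular, $\sum_\nu K(1,u_\nu)^p<\infty$.
\end{lemma}

\begin{proof}
Put $F_i=\varphi_i^p$, $G_i=t^{-p}F_i$, $F=\sum_iF_i$ and $G=\sum_iG_i$. Each $F_i$ is nondecreasing and each $G_i$ is nonincreasing. Hence $F$ and $G$ are continuous, and they are positive since $x\neq0$.

\textit{Nodes.} Write $s\ll t$ if $4F(s)\le F(t)$ and $4G(t)\le G(s)$. Starting from $t_0=1$, let $t_{n+1}$ be the least $t\gg t_n$ for $n\ge0$, and let $t_{n-1}$ be the greatest $t\ll t_n$ for $n\le0$. In either direction we stop if there is no such $t$. By continuity, one of the two inequalities in $t_n\ll t_{n+1}$ is an equality. Set
\[
e_n(t)=\min(F(t_n),t^pG(t_n))=F(t_n)\min(1,(t/t_n)^p).
\]

\textit{Pieces.} Choose decompositions $x=a_n+b_n$ with $\|a_n\|_{X_0}^p\le2F(t_n)$ and $\|b_n\|_{X_1}^p\le2G(t_n)$. The pieces $u_\nu$ are the differences $a_{n+1}-a_n=b_n-b_{n+1}$, together with $a_M$ if there is a first node $t_M$, and $b_N$ if there is a last node $t_N$. They sum to $x$, because along an infinite sequence of nodes $a_n\to0$ as $n\to-\infty$ and $b_n\to0$ as $n\to+\infty$. We have
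\[
K(t,a_{n+1}-a_n)^p\preceq\min(F(t_{n+1}),t^pG(t_n)).
\]
The right-hand side is at most $4e_n(t)$ if $F(t_{n+1})=4F(t_n)$, and at most $4e_{n+1}(t)$ otherwise. We attach this piece to $t_n$ or $t_{n+1}$ accordingly.

At a last node, either $F<4F(t_N)$ everywhere or $G>G(t_N)/4$ everywhere. In the first case,
\[
K(t,b_N)^p\preceq K(t,x)^p+\|a_N\|_{X_0}^p\preceq F(t_N).
\]
Since also $K(t,b_N)^p\le2t^pG(t_N)$, we get $K(\cdot,b_N)^p\preceq e_N$, and we attach $b_N$ to $t_N$. In the second case, $K(t,b_N)^p\le8t^pG(\infty)$. We then give $b_N$ the weights $G_i(\infty)/G(\infty)$. They sum to $1$ by dominated convergence, and $b_N$ contributes at most $8F_i(t)$ to \eqref{weights}.

A first node is treated symmetrically. If $G<4G(t_M)$ everywhere, then $K(\cdot,a_M)^p\preceq e_M$ and we attach $a_M$ to $t_M$. Otherwise $K(t,a_M)^p\le8F(0+)$, and we give $a_M$ the weights $F_i(0+)/F(0+)$.

\textit{Weights.} At most two pieces are attached to $t_n$, and each satisfies $K(\cdot,u_\nu)^p\preceq e_n$. We give them the weights $d_{in}/\sum_jd_{jn}$, where
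\[
d_{in}=\min\big\{F_i(t_n)-F_i(t_{n-1}),\ t_n^p\big(G_i(t_n)-G_i(t_{n+1})\big)\big\}\ge0
\]
and values at missing nodes are read as $0$. Since $d_{in}\ge F_i(t_n)-F_i(t_{n-1})-t_n^pG_i(t_{n+1})$, we have $\sum_id_{in}\ge F(t_n)/2$. So the attached pieces contribute to \eqref{weights} at most a constant times
\begin{align*}
\sum_nd_{in}\min(1,(t/t_n)^p)&\le\sum_{t_n\le t}\big(F_i(t_n)-F_i(t_{n-1})\big)\\
&\quad+t^p\sum_{t_n>t}\big(G_i(t_n)-G_i(t_{n+1})\big)\le2F_i(t),
\end{align*}
as both sums telescope. This proves \eqref{weights}. Summing it over $i$ gives the last assertion.
\end{proof}

Since $p$-convex lattices are $p$-normable, the next theorem contains \cite[Theorem~7.9 and Corollary~7.10]{AN}.

\begin{theorem}\label{thm-convex}
Let $0<q\le p\le1$, let $\oX$ be a $p$-normable quasi-Banach lattice couple, and let $X$ be a $(p,q)$-convex $K$-monotone lattice. Then $X$ is $K(p,q)$-monotone, and $X=\oX_{E:K}$ with $E$ a $(p,q)$-convex interpolation lattice for $\oL$. In particular, for any quasi-Banach lattice couple, an $L$-convex $K$-monotone lattice has an $L$-convex parameter.
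\end{theorem}

\begin{proof}
Let $x\ne0$ and $K(\cdot,x)\le\Phi_{p,\xi}$, where $\xi=(x_i)$ and $\|\xi\|_q=1$. Apply Lemma~\ref{divide} with $\varphi_i=K(\cdot,x_i)$, and put $y_i=\sum_\nu c_{i\nu}^{1/p}|u_\nu|$. By \eqref{ksum} and \eqref{weights}, $K(\cdot,y_i)\preceq K(\cdot,x_i)$. So $y_i\in X$ and $\|y_i\|_X\preceq\|x_i\|_X$, by Lemma~\ref{uniform}.

Split $\mathbb N$ into consecutive finite blocks $I_1,I_2,\dots$ with $\sum_{i\in I_j}\|x_i\|_X^q\le2^{1-j}$, and put $z_j=(\sum_{i\in I_j}y_i^p)^{1/p}$. By $(p,q)$-convexity, $\|z_j\|_X\preceq2^{-j/q}$. Hence $z=\sum_jj^{2/p}z_j$ converges in $X$, $\|z\|_X\preceq1$ and $z_j\le j^{-2/p}z$. For every $m$ and every finite set $S$, the reverse Minkowski inequality gives
\[
\sum_{\nu\in S}\Big(\sum_{i\le m}c_{i\nu}\Big)^{1/p}|u_\nu|\le\Big(\sum_{i\le m}y_i^p\Big)^{1/p}\le\Big(\sum_jj^{-2}\Big)^{1/p}z\le2^{1/p}z.
\]
Letting $m\to\infty$ and then enlarging $S$, we obtain $|x|\le\sum_\nu|u_\nu|\le2^{1/p}z$. Thus $x\in X$ and $\|x\|_X\preceq1$. So $X$ is $K(p,q)$-monotone, and Lemma~\ref{param} supplies $E$. For the last assertion, take $q=p$ so small that $\oX$ is $p$-normable and $X$ is $p$-convex.
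\end{proof}

Problem~7.8 of \cite{AN} asks when the three classes in \eqref{classes} coincide for a general quasi-Banach couple. They always do. The closest earlier tool for such couples is the finite divisibility theorem \cite[Theorem~3.2.12]{BK}, whose constant depends on the number of summands.

\begin{theorem}\label{thm-general}
Let $\oX$ be a $p$-normable quasi-Banach couple. Then every $r$-normable $X\in Int^{KM}(\oX)$ is $K(p,q)$-monotone with $1/q=1/p+1/r$, and \eqref{classes} holds.
\end{theorem}

\begin{proof}
Let $x\ne0$ and $K(\cdot,x)\le\Phi_{p,\xi}$, where $\xi=(x_i)$ has no zero terms and $\|\xi\|_q=1$. Apply Lemma~\ref{divide} with $\varphi_i=K(\cdot,x_i)$, and put $\mu_i=\|x_i\|_X^q$. Since $\sum_ic_{i\nu}=1=\sum_i\mu_i$, for each $\nu$ there is an index $i=i(\nu)$ with $c_{i\nu}\ge\mu_i$. Let $y_i=\sum_{i(\nu)=i}u_\nu$, so that $x=\sum_iy_i$ in $\Sigma(\oX)$. By \eqref{ksum} and \eqref{weights},
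\[
K(t,y_i)^p\preceq\mu_i^{-1}\sum_\nu c_{i\nu}K(t,u_\nu)^p\preceq\mu_i^{-1}K(t,x_i)^p.
\]
Hence $y_i\in X$ and $\|y_i\|_X\preceq\mu_i^{1/q-1/p}=\mu_i^{1/r}$. By \eqref{ar}, $x\in X$ and $\|x\|_X\preceq1$. Lemma~\ref{param} and \eqref{trivial} now give \eqref{classes}.
\end{proof}

\section{Applications}\label{appl}

A couple $\oX$ has the \textit{Calder\'on--Mityagin property} if $K(\cdot,y)\le K(\cdot,x)$ implies that $y=Tx$ for some linear operator $T$ bounded on $X_0$ and on $X_1$. Every interpolation space for such a couple is $K$-monotone, so Theorem~\ref{thm-main} has the following consequence.

\begin{corollary}
If a quasi-Banach lattice couple has the Calder\'on--Mityagin property, then its interpolation quasi-Banach lattices are exactly its $K$-spaces.
\end{corollary}

This applies to $(L^p,L^q)$ on $(0,\infty)$ for $0<p<q\le\infty$, by \cite{CSZ}, and to $(l^p,l^q)$ when in addition $q\ge1$, by \cite{ACN}. We thus recover the descriptions for these couples given in \cite[Section~8]{AN}.

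\begin{thebibliography}{99}

\bibitem{ACN} S.~V. Astashkin, M.~Cwikel and P.~G. Nilsson, \textit{Arazy--Cwikel and Calder\'on--Mityagin type properties of the couples $(\ell^p,\ell^q)$, $0\le p<q\le\infty$}, Ann. Mat. Pura Appl. \textbf{202} (2023), no.~4; arXiv:2106.03083.

\bibitem{AN} S.~V. Astashkin and P.~G. Nilsson, \textit{A description of interpolation spaces for quasi-Banach couples by real $K$-method}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. \textbf{117} (2023), no.~1, Paper 35; arXiv:2112.13248.

\bibitem{AN2} S.~V. Astashkin and P.~G. Nilsson, \textit{Arazy--Cwikel property for quasi-Banach couples}, arXiv:2111.11782.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \textit{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{BK} Yu.~A. Brudnyi and N.~Ya. Kruglyak, \textit{Interpolation Functors and Interpolation Spaces I}, North-Holland, Amsterdam, 1991.

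\bibitem{CSZ} L.~Cadilhac, F.~Sukochev and D.~Zanin, \textit{Lorentz--Shimogaki and Arazy--Cwikel theorems revisited}, Pacific J. Math. \textbf{328} (2024), no.~2.

\bibitem{Cal} A.~P. Calder\'on, \textit{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.

\bibitem{Cw} M.~Cwikel, \textit{$K$-divisibility of the $K$-functional and Calder\'on couples}, Ark. Mat. \textbf{22} (1984), 39--62.

\bibitem{CN} M.~Cwikel and P.~G. Nilsson, \textit{Interpolation of weighted Banach lattices}, Mem. Amer. Math. Soc. \textbf{165} (2003), no.~787.

\bibitem{Jan} S.~Janson, \textit{Minimal and maximal methods of interpolation}, J. Funct. Anal. \textbf{44} (1981), 50--73.

\bibitem{Kal} N.~J. Kalton, \textit{Convexity conditions for non-locally convex lattices}, Glasgow Math. J. \textbf{25} (1984), 141--152.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \textit{Classical Banach Spaces II}, Springer, Berlin, 1979.

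\bibitem{Mit} B.~S. Mityagin, \textit{An interpolation theorem for modular spaces}, Mat. Sb. \textbf{66} (1965), 473--482.

\bibitem{Nil} P.~Nilsson, \textit{Interpolation of Calder\'on and Ov\v{c}innikov pairs}, Ann. Mat. Pura Appl. \textbf{134} (1983), 201--232.

\bibitem{SS} A.~A. Sedaev and E.~M. Semenov, \textit{On the possibility of describing interpolation spaces in terms of Peetre's $K$-method}, Optimizatsiya \textbf{4} (1971), 98--114.

\end{thebibliography}

\end{document}
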